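# A sharp threshold for the reinitialization of first order level set equations on a grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the fully discrete level set method with reinitialization, in which a monotone step for a first order geometric equation alternates with upwind iterations of the Sussman–Smereka–Osher corrector equation. Let $h$ be the mesh size, $\varepsilon$ the width of the smoothed sign function and $\theta$ the ratio of artificial to physical time. For arbitrary Lipschitz data, and through changes of topology, the computed interface converges if $\theta h^2/\varepsilon=o(|\log h|)$. If also $\theta\to\infty$, the computed function converges to the signed distance whenever the interface has not fattened. For time steps at most $h^{4/3}$ the condition is necessary as well, and our error estimate is sharp: beyond the threshold, a lattice polygon traps the interface. For time steps comparable to $h$ we obtain an algebraic rate under a weaker condition. Finally, a tolerance in the corrector gives the error $O(\sqrt h)$ for any number of iterations.

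**Contents.** 1 Introduction · 2 Main results · 3 Main tools · 4 Convergence results · 5 Trapping of the interface

## 1 Introduction

**Setting of the problem.** The level set method represents a moving interface as the zero set of the solution of

$$w_t=H(x,t,\nabla w)\quad\text{in }\mathbf R^n\times(0,T],\qquad w(\cdot,0)=u_0. \tag{1.1}$$

The slope of $w$ deteriorates in time. To restore it, Sussman, Smereka and Osher [19] interrupt the computation and solve, in an artificial time, the corrector equation

$$u_\tau=\beta(u)(1-|\nabla u|),\qquad \beta(r)=\frac r{\sqrt{r^2+\varepsilon^2}}. \tag{1.2}$$

Hamamuki and Ntovoris [10] justified this procedure without spatial discretization. They showed that rapid alternation of the two equations leads to

$$u_t=H(x,t,\nabla u)+\theta\beta(u)(1-|\nabla u|), \tag{1.3}$$

and that the solution of (1.3) tends to the signed distance function as $\theta\to\infty$. The analysis of a numerical scheme was left for later work.

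In the continuum, (1.2) never moves the zero level set, so no amount of reinitialization does harm. On a grid it does move it, and the accumulated displacement is the well-known loss of mass [17, 18]. We ask whether the algorithm converges nevertheless, and how much reinitialization it can bear.

A formal expansion suggests an answer. Let $d$ be a smooth signed distance function and $\nu=\nabla d$. The upwind discretization of $\operatorname{sign}(d)(1-|\nabla d|)$ equals

$$\frac h2\sum_i|\nu_i|\,\partial_{ii}d+O(h^2)$$

on both sides of the interface. At the adjacent nodes $|\beta(d)|$ is of order $h/\varepsilon$. One therefore expects a spurious velocity equal to a curvature multiplied by

$$\mu=\theta h^2/\varepsilon .$$

With $\varepsilon=h$, two natural choices make $\mu$ of order one. The first is one iteration per time step with $\Delta t\sim h^2$. The second is reinitialization of the whole domain at each step with $\Delta t\sim h$. The expansion predicts a wrong limit in both cases.

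We prove that both converge. A node at distance $|s|h$ from the interface responds to the corrector at a rate proportional to $|s|$, so the closest nodes act as brakes. Their total effect behaves like $\int ds/|s|$, and this replaces $\mu$ by

$$\lambda=\frac{\mu}{\log(2+\mu/h)}. \tag{1.4}$$

We bound the error of the interface by $C\sqrt{h+\lambda}$. For small time steps the logarithm is exact, and the method converges if and only if $\lambda\to0$.

**Review of the literature.** The long time behavior of (1.2) is studied in [4]. Level set equations modified so as to control the gradient are analyzed in [9, 2, 3]. These works have no spatial grid. Reusken [15] estimates the error of a single finite element redistancing. Russo and Smereka [17] describe the drift of the discrete corrector and propose a subcell modification.

The closest convergence theorem known to us is due to Chambolle, De Gennaro and Morini [5]. It treats a fully discrete scheme for mean curvature flow, without a rate, and uses a nonlocal redistancing by inf- and sup-convolutions. Those authors note that the usual approximate redistancing schemes do not appear robust enough for such an analysis. Misiats and Yip [13] prove lattice pinning for threshold dynamics. We know of no earlier convergence theorem through singularities for the discretized corrector (1.2).

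Our proofs draw on several known ideas.

- The error estimate doubles the variables, as in [6], and uses a perturbed test function [8].
- Our cell problem degenerates at rational normals. Morfe [14] met this obstruction for the Allen–Cahn equation, and got around it by treating rational normals only where the curvature is small. We use a quantitative device in the same spirit.
- The operator in the cell problem generates an oscillating random walk [12]. We invert it by a factorization of Wiener–Hopf type.
- The trapping barrier is a bent Jarník polygon [11]. The length scale $h^{4/3}$ is the one familiar from grid peeling [7].

**Summary.** This paper proves:

- convergence of the discrete algorithm with an error estimate, for general geometric Hamiltonians and Lipschitz data;
- convergence of the computed function to the signed distance;
- a necessary and sufficient condition for convergence when the time step is small, or the number of iterations per step is moderate;
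- failure of convergence, for every time step, when the corrector is iterated too close to a steady state;
- convergence without any restriction on the number of iterations, once a tolerance is introduced.

**Organization of the paper.** Section 2 states the results. Section 3 contains a discrete comparison lemma, the cell problem and a flattened distance function. Section 4 proves the convergence theorems, and Section 5 the negative results.

## 2 Main results

### 2.1 Main theorems

Let $n\ge2$ and $L,T>0$. We assume that $u_0$ is $1$-Lipschitz and that

- **(H1)** $H(x,t,cp)=cH(x,t,p)$ for $c\ge0$;
- **(H2)** $|H(x,t,p)-H(y,s,p)|\le L(|x-y|+|t-s|)|p|$ and $|H(x,t,p)-H(x,t,q)|\le L|p-q|$.

Neither convexity nor coercivity is assumed. Let $w$ be the viscosity solution of (1.1), and set $\Gamma_t=\{w(\cdot,t)=0\}$ and $D_t^\pm=\{\pm w(\cdot,t)>0\}$.

The nodes are the points of $h\mathbf Z^n$, and $t_k=k\Delta t\le T$. For $e\in\{\pm e_1,\dots,\pm e_n\}$ write $D_ev(x)=(v(x+he)-v(x))/h$. The *transport steps* are operators $\mathcal E_k$ on grid functions such that

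- **(E1)** $v\le v'$ implies $\mathcal E_kv\le\mathcal E_kv'$;
- **(E2)** $|\mathcal E_kv(x)-v(x)-\Delta t\,H(x,t_k,p)|\le L\Delta t\sum_e|D_ev(x)-p\cdot e|$ for every $p\in\mathbf R^n$.

For example, the Lax–Friedrichs scheme satisfies both when $nL\Delta t\le h$.

The *corrector step* uses the Godunov upwind gradients [16],

$$G^+v=\Big(\sum_i\max\{D_{e_i}v,D_{-e_i}v,0\}^2\Big)^{1/2},\qquad G^-v=G^+(-v).$$

It is defined by

$$\mathcal Rv=v+\tau|\beta(v)|\,\mathcal Nv,\qquad \mathcal Nv=\begin{cases}1-G^-v&\text{where }v>0,\\ G^+v-1&\text{where }v\le0.\end{cases} \tag{2.1}$$

For an integer $m\ge0$, the algorithm is

$$u^0=u_0,\qquad u^{k+1}=\mathcal R^m\mathcal E_ku^k. \tag{2.2}$$

We always assume

$$\Delta t\le h\le\varepsilon\le1,\qquad 0<\tau\le\frac{h}{10\sqrt n\,e^{LT}}. \tag{2.3}$$

Put $\theta=m\tau/\Delta t$ and $\mu=\theta h^2/\varepsilon$, and define $\lambda$ by (1.4).

We say that the *error is at most $R$* if $u^k(x)\,w(x,t_k)>0$ whenever $|w(x,t_k)|\ge R$. The computed interface then lies between the exact evolutions of the levels $\pm R$, which makes sense through any singularity. If $H=-b(x,t)\cdot p$ and $u_0$ is a signed distance function, it means that signs can be wrong only within distance $e^{LT}R$ of $\Gamma_t$.

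**Theorem 2.1 (Error estimate).** *There exist $\gamma>0$, depending only on $n$, and $C,h_0>0$, depending only on $n,L,T$, such that for $h\le h_0$*

$$\frac{u^k(x)}{w(x,t_k)}\ge\frac1C\qquad\text{whenever }|w(x,t_k)|\ge R \tag{2.4}$$

*in each of the following cases:*

*(i) $\lambda\le1$ and $R=C\sqrt{h+\lambda}$;*

*(ii) $\Delta t\ge h^{1+\gamma}$, $\mu\le h^{-\gamma}$ and $R=Ch^\gamma$.*

**Theorem 2.2 (Convergence to the signed distance function).** *Let $h\to0$ in such a way that Theorem 2.1 applies with $R\to0$, and let $\theta\to\infty$. Let $t\in(0,T]$ satisfy $\Gamma_t=\partial D_t^+=\partial D_t^-\ne\emptyset$, and put $d(x,t)=\operatorname{sign}(w(x,t))\operatorname{dist}(x,\Gamma_t)$. Then $u^{\lfloor t/\Delta t\rfloor}-d(\cdot,t)\to0$ uniformly on the nodes of every compact set.*

The next theorem holds for every Hamiltonian and every transport step.

**Theorem 2.3 (Trapping).** *There exist $c_*,C_*>0$, depending only on $n$, with the following property. Let $r>0$ and an integer $q\ge1$ satisfy*

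$$hq^3\le r,\qquad Lq\,\Delta t\le c_*h,\qquad Lr^2\log(2q)\le c_*\mu hq^3. \tag{2.5}$$

*If $u_0(x)\le r-|x|$, then $u^k(x)<0$ for all $k$ and all nodes with $|x|\ge C_*r$.*

For instance, take $q=1$ and $L\Delta t\le c_*h$. Once $m$ is large enough, a drop of radius $r\ge h$ never leaves the ball of radius $C_*r$, whatever velocity is prescribed.

Given a sequence of parameters with $h\to0$, we say that *the algorithm converges* if the error tends to zero for all admissible $H$, $u_0$ and $\mathcal E_k$.

**Theorem 2.4 (The threshold).**

*(1) Suppose that $\Delta t\le h^{4/3}$ or $m\le h^{-2/3}$. Then the algorithm converges if and only if*

$$\frac{\theta h^2}{\varepsilon\,|\log h|}\longrightarrow0 .$$

*(2) Suppose that $\Delta t\le h^{4/3}$, $\mu\ge\sqrt h$ and $\lambda\le1$. For small $h$, the largest error over all admissible data lies between $c\sqrt\lambda$ and $C\sqrt\lambda$, where $c,C>0$ depend only on $n,L,T$.*

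*(3) For any time step, convergence requires $\mu h\to0$.*

*All the counterexamples are balls translated with constant velocity.*

When $\varepsilon=h$ and $\tau\asymp h$, we have $\mu\asymp mh^2/\Delta t$, and the results read as follows.

| Time step | Converges if | Fails if |
|---|---|---|
| $\Delta t\asymp h^2$ | $m=o(\lvert\log h\rvert)$ | otherwise |
| $\Delta t\asymp h^{3/2}$ | $m=o(h^{-1/2}\lvert\log h\rvert)$ | otherwise |
| $\Delta t\asymp h$ | $m=o(h^{-1-\gamma})$ | $m\ge ch^{-2}$ |

With $m=1$ and fixed $\varepsilon$, (2.2) is a splitting scheme for (1.3). It converges exactly when $\theta=o(h^{-2}|\log h|)$.

A small change in the corrector removes the threshold. For $0<\omega\le1$ let $\Theta(r)=\operatorname{sign}(r)(|r|-\omega)_+$.

**Theorem 2.5 (Reinitialization with a tolerance).** *Replace $\mathcal Nv$ by $\Theta(\mathcal Nv)$ in (2.1). Then for $h\le h_0$ and every $m$, (2.4) holds with $R=C(\sqrt h+h/\omega)$, where $C$ and $h_0$ depend only on $n,L,T$. The conclusion of Theorem 2.2 holds if $\omega\to0$, $h/\omega\to0$ and $\theta\to\infty$.*

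The choice $\omega=\sqrt h$ thus gives the rate $\sqrt h$ that monotone schemes have without reinitialization [6].

**Remark 2.1.** As in [10], $\beta$ is evaluated at the current iterate. In [19] it is frozen during each reinitialization, which is the same thing when $m=1$. We do not treat frozen signs with $m>1$, higher order differences or curvature dependent motions. For $\Delta t\gg h^{4/3}$ our necessary and sufficient conditions do not meet, as the last row of the table shows.

### 2.2 Theorems from the literature

Under (H1) and (H2), problem (1.1) has a unique uniformly continuous viscosity solution. We also need finite speed of propagation; see [1, Theorem III.3.12] and [10, Section 5].

**Proposition 2.6 (Local comparison).** *Let $0\le t'<t''\le T$ and $\mathcal C=\{(z,t):t'\le t\le t'',\ |z-y|\le L(t''-t)\}$. Suppose that $v\in C^1$ satisfies $v_t\le H(z,t,\nabla v)$ in $\mathcal C$, and that $v\le w$ on the base of $\mathcal C$. Then $v\le w$ in $\mathcal C$.*

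## 3 Main tools

Set $\Lambda_*=3e^{LT}$. For a unit vector $\nu$, write $\alpha_i=|\nu_i|$ and choose $e_i^\nu\in\{\pm e_i\}$ with $\nu\cdot e_i^\nu=\alpha_i$. Thus $\sum\alpha_i^2=1$ and $\sum\alpha_ie_i^\nu=\nu$. In this section $c$ and $C$ depend only on $n$.

### 3.1 Comparison with barriers

**Lemma 3.1.** *Let $v\le\psi$ be grid functions, and suppose that $|D_e\psi(x)|\le3\Lambda_*$ for all $e$. Then $\mathcal Rv(x)\le\mathcal R\psi(x)$. This remains true with a tolerance.*

*Proof.* Write

$$\mathcal Rv=v+\tau\beta(v)_+(1-G^-v)+\tau\beta(v)_-(G^+v-1),$$

and let $b=\psi(x)-v(x)\ge0$. At $x$ we have $G^-v\ge G^-\psi-\sqrt n\,b/h$ and $G^+v\le G^+\psi+\sqrt n\,b/h$. Moreover $|\beta|\le1$, $0\le\beta'\le1/h$ and $|G^\pm\psi-1|\le3\sqrt n\Lambda_*$. Hence

$$\mathcal Rv(x)-\mathcal R\psi(x)\le-b+\frac\tau h\big(\sqrt n+3\sqrt n\Lambda_*\big)b\le0$$

by (2.3). The same computation applies with $\Theta$, which is nondecreasing, $1$-Lipschitz and zero at zero. ∎

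**Lemma 3.2.** *Let $a\ge1/2$ and $|\delta_i|\le\bar\delta$. At any node:*

*(1) If $D_{-e_i^\nu}v\le-a\alpha_i+\delta_i$ for all $i$, then $G^-v\ge a-\sum\alpha_i\delta_i$.*

*(2) If $D_{e_i^\nu}v\le a\alpha_i+\delta_i$ and $D_{-e_i^\nu}v\le\bar\delta$ for all $i$, then $G^+v\le a+\sum\alpha_i\delta_i+2n\bar\delta^2$.*

*Proof.* The first claim is the Cauchy–Schwarz inequality. For the second, combine $(G^+v)^2\le a^2+2a\sum\alpha_i\delta_i+2n\bar\delta^2$ with $G^+v\le((G^+v)^2+a^2)/(2a)$. ∎

The exact solution enters the error estimate only through the next lemma.

**Lemma 3.3.** *For every $y\in\mathbf R^n$ and every unit vector $\nu$, there is $y'$ with $|y'-y|\le L\Delta t$ such that*

$$w(y',t_k)\le w(y,t_{k+1}),\qquad \nu\cdot(y'-y)\ge\Delta t\,H(y,t_k,\nu)-L(L+1)\Delta t^2.$$

*Proof.* Let $\mathcal C$ be the cone of Proposition 2.6 with $t'=t_k$ and $t''=t_{k+1}$. Put $w_0=w(y,t_{k+1})$ and

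$$v(z,t)=\nu\cdot(z-y)+(t-t_{k+1})\big(H(y,t_k,\nu)-L(L+1)\Delta t\big).$$

By (H2), $v$ is a subsolution in $\mathcal C$.

Suppose the claim fails. Then $w>w_0$ on the part of the base where $v\ge0$. By compactness there is $b>0$ such that $w\ge w_0+b$ on the part where $v\ge-b$. Choose a smooth nondecreasing function $\sigma\le w_0+b$ with $\sigma(0)=w_0+b$ and $\sigma(-b)\le\min_{\mathcal C}w$. By (H1), $\sigma\circ v$ is a subsolution, and it lies below $w$ on the base. At the vertex, Proposition 2.6 gives $w_0+b\le w_0$, a contradiction. ∎

### 3.2 The cell problem

Let $Q=2^J$ with an integer $J\ge1$, and $r_Q=Q^{-n-2}$. Define the set of resonant directions and a cutoff by

$$\mathcal Q=\{\mathbf k/|\mathbf k|:\mathbf k\in\mathbf Z^n,\ 0<|\mathbf k|\le Q\},\qquad \chi(\nu)=\min\Big\{1,\Big(\frac{\operatorname{dist}(\nu,\mathcal Q)}{r_Q}-1\Big)_+\Big\}.$$

For a function of one variable put

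$$Af(s)=\sum_i\alpha_i\big(f(s-\alpha_i)-f(s)\big),\qquad A^*f(s)=\sum_i\alpha_i\big(f(s+\alpha_i)-f(s)\big).$$

For perturbations that depend only on the distance to a plane, the linearization of $\mathcal N$ is $A$ on the positive side and $A^*$ on the negative side. An even function therefore serves both sides at once.

**Lemma 3.4 (Cell problem).** *Let $\Phi$ be one of the functions*

$$\Phi_1(s)=\frac{s+s^{-1}}{\log Q},\qquad \Phi_2(s)=\frac{s+s^{-2}}Q.$$

*There exist $K=K(n)\ge n+2$ and a $Q^K$-Lipschitz function $W:\mathbf R\times S^{n-1}\to[0,\infty)$ with the following properties. It is even in $s$, it vanishes for $s=0$ and for $|s|\ge Q^K$, and*

$$AW(\cdot,\nu)(s)\le-\tfrac12\chi(\nu)+C\Phi(s)\qquad\text{for }s>0. \tag{3.1}$$

*Proof.* In Steps 1–3 we assume $\operatorname{dist}(\nu,\mathcal Q)\ge r_Q$.

1\. The symbol of $A$ is $\hat A(\xi)=\sum_j\alpha_j(e^{-i\xi\alpha_j}-1)$. We claim that

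$$|\hat A(\xi)|\ge b|\xi|\quad\text{for }|\xi|\le Q,\qquad\text{where } b=c\,r_Q^3Q^{-2}\le1. \tag{3.2}$$

We may take $\xi\ge0$. If $\xi\le1$, then $|\operatorname{Im}\hat A|=\sum\alpha_j\sin(\xi\alpha_j)\ge2\xi/\pi$.

If $1\le\xi\le Q$, put $\zeta_j=\operatorname{dist}(\xi\alpha_j,2\pi\mathbf Z)$. Since $\alpha_j\ge\zeta_j/Q$,

$$-\operatorname{Re}\hat A\ge c\sum\alpha_j\zeta_j^2\ge cQ^{-1}\operatorname{dist}(\xi\nu,2\pi\mathbf Z^n)^3.$$

The distance from $\xi\nu$ to $2\pi\mathbf k$ is at least $1$ if $\mathbf k=0$ or $|\mathbf k|>Q$. Otherwise it is at least $\frac\xi2\big|\nu-\mathbf k/|\mathbf k|\big|\ge r_Q/2$. This proves (3.2).

2\. Let $g_0(s)=(1-\cos s)/(\pi s^2)$, whose Fourier transform is $(1-|\xi|)_+$. For $\Phi_1$ and $\Phi_2$ respectively, take

$$g(s)=\frac1J\sum_{j=1}^J2^jg_0(2^js)\le\frac C{Js(1+s)},\qquad g(s)=Qg_0(Qs)\le\frac1{Qs^2},$$

where the bounds are for $s>0$. In both cases $g$ is even, $\int g=1$, $0\le\hat g\le1$, and $\hat g$ is supported in $[-Q,Q]$. Define

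$$V(s,\nu)=\frac1{2\pi}\int\hat g(\xi)\,\frac{1-\cos\xi s}{|\hat A(\xi)|^2}\,d\xi .$$

Then $V$ is even, $0\le V\le|s|/(2b^2)$ and $A^*AV=-g$. Furthermore,

$$AV(s)=-\frac1{2\pi}\int\hat g(\xi)\operatorname{Re}\Big(e^{i\xi s}\big/\overline{\hat A(\xi)}\Big)\,d\xi .$$

Because $\overline{\hat A(\xi)}=i\xi+O(\xi^2)$, the function $1/\overline{\hat A(\xi)}-1/(i\xi)$ is bounded on $[-Q,Q]$. By the Riemann–Lebesgue lemma,

$$AV(s)=-\int_0^sg+o(1)\to-\tfrac12\qquad\text{as }s\to+\infty.$$

3\. The function $f=AV+\frac12$ thus satisfies $A^*f=-g$ and $f(+\infty)=0$. For $s>0$,

$$-A^*(s^{-1})=\sum_i\frac{\alpha_i^2}{s(s+\alpha_i)}\ge\frac1{s(s+1)},\qquad -A^*(s^{-2})\ge\frac1{s^2(s+1)}.$$

Take $F=C/(Js)$ in the first case and $F=(s^{-1}+s^{-2})/Q$ in the second. Then $A^*(f-F)\ge0$ on $(0,\infty)$.

Now $f-F$ tends to $-\infty$ at $0$ and to $0$ at $+\infty$. If it had a positive maximum, $A^*(f-F)$ would be negative at the largest maximum point. Hence $AV\le-\frac12+F$ on $(0,\infty)$. Note that $F\le C\Phi$.

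4\. Put $S=Qb^{-2}$, $\chi_0(s)=\min\{1,(2-|s|/S)_+\}$ and $W=\chi(\nu)\chi_0(s)V(s,\nu)$. For $0<s\le S$, (3.1) follows from Step 3. For $s>S$ we have $A(\chi_0V)\le F+Cb^{-2}$. Since $\frac12+Cb^{-2}\le Cs/Q\le C\Phi(s)$ there, (3.1) holds again.

It remains to bound the Lipschitz constant. For $|s|\le2S$, (3.2) gives $|\partial_sV|\le Cb^{-2}QS$. The symbols of two directions $\nu,\nu'$ differ by at most $2\sqrt n|\xi||\nu-\nu'|$. If both directions are at distance at least $r_Q$ from $\mathcal Q$, it follows that

$$|V(s,\nu)-V(s,\nu')|\le Cb^{-3}S|\nu-\nu'|.$$

Finally, $\chi$ is $r_Q^{-1}$-Lipschitz and vanishes at all other directions. All these constants are bounded by a power of $Q$ that depends only on $n$. ∎

### 3.3 A flattened distance function

Estimate (3.1) gains nothing near $\mathcal Q$. We therefore use a barrier that has almost no curvature in these directions.

**Lemma 3.5.** *For $M>0$ there is a compact convex set $P$ with $0\in P\subset\overline{B_{CM/Q^2}}$ and the following property. Put $N(z)=\operatorname{dist}(z,P)$, and $\nu=\nabla N(z)$ for $z\notin P$. Then, for $|\zeta|\le\min\{N(z),Mr_Q/2\}$,*

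$$0\le N(z+\zeta)-N(z)-\nu\cdot\zeta\le\frac{|\zeta|^2}2\Big(\frac{\chi(\nu)}{N(z)}+\frac1M\Big). \tag{3.3}$$

*Proof.* For $\nu_0\in\mathcal Q$ consider the cap

$$P_{\nu_0}=\operatorname{conv}\{M(\nu'-\nu_0):|\nu'|=1,\ |\nu'-\nu_0|\le3r_Q\}.$$

Let $P$ be the Minkowski sum of these caps. There are at most $(3Q)^n$ of them, which gives the bound on $P$.

The lower bound in (3.3) is convexity. For the upper bound let $\bar z=z-N(z)\nu$ be the projection of $z$ on $P$. We use the inequality $|a\nu+\zeta|\le a+\nu\cdot\zeta+|\zeta|^2/(2a)$ for $a>0$. If $\chi(\nu)=1$, it suffices to apply this to $N(z+\zeta)\le|z+\zeta-\bar z|$.

If $\chi(\nu)<1$, choose $\nu_0\in\mathcal Q$ with $|\nu-\nu_0|\le2r_Q$. The point $\bar z$ maximizes the scalar product with $\nu$ over $P$, so its summand in $P_{\nu_0}$ is $M(\nu-\nu_0)$. Consequently $\bar z+M(\nu'-\nu)\in P$ for every unit vector $\nu'$ with $|\nu'-\nu|\le r_Q$. The direction of $(N(z)+M)\nu+\zeta$ is such a vector. It gives

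$$N(z+\zeta)\le|(N(z)+M)\nu+\zeta|-M\le N(z)+\nu\cdot\zeta+\frac{|\zeta|^2}{2M}.\qquad∎$$

## 4 Convergence results

In Subsections 4.1–4.3, $C$ depends only on $n,L,T$. We take $Q_0$ large in terms of these constants, and choose $Q$ and $\rho_0>0$ with

$$Q\ge Q_0,\qquad hQ^{3K}\le\rho_0. \tag{4.1}$$

Set $\delta=hQ^K/\rho_0$ and $\bar\rho=2e^{2LT}\rho_0$. Then $\delta\le Q^{-2K}$ and $\delta^2\le h/(Q\rho_0)$. Let $P$, $N$ and $\nu(z)$ be given by Lemma 3.5 with $M=Q\rho_0$, so that $P\subset\overline{B_{C\rho_0/Q}}$.

### 4.1 Barrier functions

For $\rho\in[\rho_0,\bar\rho]$, $\Lambda\in[2,2e^{LT}]$ and $r\ge0$, define

$$\eta(r)=\max_{0\le a\le\Lambda}\Big\{ar-\frac\rho2(1+a^2)-4h(a-1)_+\Big\}-2h. \tag{4.2}$$

The function $\eta$ is convex and vanishes at $\rho+2h$. The maximizing $a$ is

$$\eta'(r)=\begin{cases}r/\rho,&r\le\rho,\\ 1,&\rho\le r\le\rho+4h,\\ \min\{\Lambda,(r-4h)/\rho\},&r\ge\rho+4h.\end{cases}$$

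Our barrier is

$$\psi_{\rho,\Lambda}(z)=\eta(N(z))+\frac{4\sqrt n\,h^2}{\rho_0}\,W(s(z),\nu(z)),\qquad s(z)=\frac{N(z)-\rho-2h}h .$$

The second term vanishes unless $h|s|\le\delta\rho_0$. Near that region $\nu$ is $C/\rho_0$-Lipschitz. Hence the second term is $C\delta$-Lipschitz in $(z,\rho)$, and it lies between $0$ and $C\delta h|s|$.

The gradient of the first term is $\eta'(N)\nu$. It is $1/\rho$-Lipschitz, because $z\mapsto N(z)\nu(z)$ is $1$-Lipschitz and $0\le\eta''\le1/\rho$, $\eta'(0)=0$.

For $Q_0$ large we obtain the following properties of $\psi=\psi_{\rho,\Lambda}$.

- **(B1)** $\psi$ is $\Lambda_*$-Lipschitz, $\psi(0)\le-\rho_0/2$ and $\psi\ge hs$.
- **(B2)** $\psi_{\rho',\Lambda}\ge\psi_{\rho,\Lambda}+(\rho-\rho')/4$ for $\rho_0\le\rho'\le\rho$.
- **(B3)** $\psi$ has the sign of $s$, and $|\psi|\le2h|s|$ when $h|s|\le\rho/4$.
- **(B4)** $|\psi(z+\zeta)-\psi(z)-\eta'(N(z))\,\nu(z)\cdot\zeta|\le C\delta|\zeta|$ for $|\zeta|\le(L+1)h$.

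We apply difference operators to $\psi$ at arbitrary points, so the next lemma covers all translates of $\psi$.

**Lemma 4.1.** *We have $\mathcal N\psi\le0$ where $|s|\ge4$, and $\mathcal N\psi\le Ch\,\Phi(|s|)/\rho_0$ where $0<|s|<4$.*

*Proof.* 1\. By (B4),

$$|G^\pm\psi-\eta'(N)|\le C\delta. \tag{4.3}$$

If $h|s|>\rho/4$, then $\eta'(N)\ge6/5$ for $s>0$ and $\eta'(N)\le4/5$ for $s<0$. Thus $\mathcal N\psi\le0$ there.

2\. Let $0<h|s|\le\rho/4$. Then $N\ge\rho_0/2$, and (3.3) gives

$$N(z+he)\le N(z)+h\,\nu\cdot e+h^2\kappa,\qquad \kappa=\frac{\chi(\nu)+Q^{-1}}{\rho_0}.$$

Also $s(z+he)=s+\nu\cdot e+O(h/\rho_0)$ and $\nu(z+he)=\nu+O(h/\rho_0)$. Therefore

$$W(s(z+he),\nu(z+he))=W(s+\nu\cdot e,\nu)+O(\delta).$$

Define

$$\delta_i=2h\kappa+\frac{4\sqrt n\,h}{\rho_0}\Big(W(|s|-\alpha_i,\nu)-W(|s|,\nu)+C\delta\Big),$$

so that $|\delta_i|\le C\delta$.

We now use that $\eta$ is convex, that $\eta'\le2$ in this region, and that $W$ is even. If $s>0$, they give

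$$D_{-e_i^\nu}\psi\le-a\alpha_i+\delta_i,\qquad a=\eta'(N-h)=1+\frac h\rho(s-3)_+ .$$

If $s<0$, they give

$$D_{e_i^\nu}\psi\le a\alpha_i+\delta_i,\qquad a=\eta'(N+h)=1-\frac h\rho(|s|-3)_+\ge\frac34,$$

while $D_{-e_i^\nu}\psi\le C\delta$ by (B4). In both cases Lemma 3.2 and (B3) yield

$$\mathcal N\psi\le-\frac h\rho(|s|-3)_++\sum_i\alpha_i\delta_i+C\delta^2.$$

3\. By (3.1) and $\sum\alpha_i\le\sqrt n$,

$$\sum_i\alpha_i\delta_i\le\frac h{\rho_0}\Big(2\sqrt n\,\chi(\nu)+4\sqrt n\big(-\tfrac12\chi(\nu)+C\Phi(|s|)\big)+\frac CQ\Big).$$

The terms containing $\chi$ cancel. Since $\Phi\ge1/Q$, we arrive at

$$\mathcal N\psi\le\frac{Ch}{\rho_0}\Phi(|s|)-\frac h{\bar\rho}(|s|-3)_+ .$$

For $|s|\ge4$ we have $\Phi(|s|)\le2|s|/\log Q$ and $|s|-3\ge|s|/4$. The right-hand side is then negative if $Q_0$ is large. ∎

### 4.2 One step of the algorithm

We show that each part of a step preserves the barrier, at the price of a smaller radius. The next two lemmas are stated under the proviso that the new radius is at least $\rho_0$.

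**Lemma 4.2 (Corrector steps).** *Let $y\in\mathbf R^n$ and $v\le\psi_{\rho,\Lambda}(\cdot-y)$ on the grid. Then*

$$\mathcal R^jv\le\psi_{\rho-\ell\Delta t,\Lambda}(\cdot-y)\qquad\text{for }0\le j\le m$$

*in each of the following cases:*

*(1) $\Phi=\Phi_1$ and $\ell=C\mu/(\rho_0\log Q)$;*

*(2) $\Phi=\Phi_2$ and $\ell=CQ^{-1/2}(h/\Delta t+\mu/\rho_0)$, provided $\ell\Delta t\le h$;*

*(3) the corrector has a tolerance $\omega\ge C\delta$, and $\ell=0$.*

*Proof.* We omit $y$ and $\Lambda$ from the notation. Recall that $m\tau h^2/\varepsilon=\mu\Delta t$.

(1) Since $|\beta(r)|\le|r|/\varepsilon$, Lemma 4.1 and (B3) give

$$\mathcal R\psi_\rho\le\psi_\rho+\frac{C\tau h^2}{\varepsilon\rho_0\log Q}.$$

By (B2), the last term is absorbed by decreasing $\rho$ by four times its value. Iterate, using Lemma 3.1.

(2) Here we also use that nodes cannot change sign during reinitialization. Put $\sigma=Q^{-1/2}$ and

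$$D=\{\psi_\rho\le0\}=\{N\le\rho+2h\},\qquad \rho^{(j)}=\rho-h\sigma-jC_1\frac{\tau h^2\sigma}{\varepsilon\rho_0},\qquad \phi_j=\psi_{\rho^{(j)}}+h\sigma,$$

with $C_1$ large. We prove by induction that $v_j=\mathcal R^jv$ satisfies $v_j\le\phi_j$ everywhere and $v_j\le0$ on $D$. This is clear for $j=0$. In the inductive step, $s$ refers to the radius $\rho^{(j)}$, and we distinguish two kinds of nodes.

Suppose $x\in D$ and $\phi_j(x)\ge0$. Since $\rho-\rho^{(j)}\le h$, (B3) gives $\phi_j(x)\le3h$. Change the value of $\phi_j$ at $x$ to $0$. The new function still dominates $v_j$, and $\mathcal R$ leaves its value at $x$ unchanged. Lemma 3.1 gives $v_{j+1}(x)\le0\le\phi_{j+1}(x)$.

At every other node, either $x\notin D$, so that $s>\sigma$, or $\phi_j(x)<0$, so that $s<-\sigma$ by (B1). Thus $\phi_j$ and $\psi_{\rho^{(j)}}$ have the same sign at $x$, and Lemma 4.1 applies to $\phi_j$. For $\sigma<|s|<4$ we have $|\phi_j|\le3h|s|$ and $|s|\Phi_2(|s|)\le C\sigma$. Therefore

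$$v_{j+1}(x)\le\mathcal R\phi_j(x)\le\phi_j(x)+\frac{C\tau h^2\sigma}{\varepsilon\rho_0}\le\phi_{j+1}(x).$$

If such a node belongs to $D$, then $\phi_j(x)<0$, and (2.3) gives $\mathcal R\phi_j(x)\le0$. This completes the induction. Finally $\phi_j\le\psi_{\rho^{(j)}-4h\sigma}$ by (B2).

(3) We have $\eta'(N)\ge1$ where $\psi>0$ and $\eta'(N)\le1$ elsewhere. By (4.3), $\mathcal N\psi\le C\delta\le\omega$. Hence $\mathcal R\psi\le\psi$, and Lemma 3.1 applies. ∎

Set $E_k=\{y\in\mathbf R^n:w(y,t_k)\le-2\bar\rho\}$ and $\Lambda_k=2e^{Lt_k}$.

**Lemma 4.3 (Transport step).** *Suppose that $v\le\psi_{\rho,\Lambda_k}(\cdot-y')$ for every $y'\in E_k$. Then $\mathcal E_kv\le\psi_{\rho',\Lambda_{k+1}}(\cdot-y)$ for every $y\in E_{k+1}$, where*

$$\rho'=e^{-2L\Delta t}\rho-C(\delta+\rho_0/Q)\Delta t.$$

*Proof.* Fix a node $x$ and $y\in E_{k+1}$. Put $z=x-y$, $a=\eta'(N(z))$ and $\nu=\nu(z)$. If $z\in P$, then $a=0$, and $\nu$ may be any unit vector. Take $y'\in E_k$ from Lemma 3.3, and let $\phi=\psi_{\rho,\Lambda_k}(\cdot-y')$.

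By (B4), $D_e\phi(x)=a\nu\cdot e+O(\delta)$. By (B4) and the choice of $y'$,

$$\phi(x)\le\psi_{\rho,\Lambda_k}(z)-\Delta t\,H(y,t_k,a\nu)+C(\delta+h)\Delta t.$$

Note that $h\le\rho_0/Q$ and $|z|\le N(z)+C\rho_0/Q$. Using (E1), (E2) with $p=a\nu$, and (H2), we obtain

$$\mathcal E_kv(x)\le\psi_{\rho,\Lambda_k}(z)+L\Delta t\,aN(z)+C(\delta+\rho_0/Q)\Delta t. \tag{4.4}$$

Now pass from $(\rho,\Lambda_k)$ to $(e^{-2L\Delta t}\rho,\Lambda_{k+1})$. Testing (4.2) with $e^{L\Delta t}a$ shows that $\eta(N(z))$ increases by at least $L\Delta t\,aN(z)-Ch\Delta t$. The term containing $W$ changes by at most $C\delta\rho_0\Delta t\le C\rho_0\Delta t/Q$. By (B2), a further decrease of the radius by $C(\delta+\rho_0/Q)\Delta t$ absorbs all remaining terms in (4.4). ∎

### 4.3 Proof of the error estimates

*Proof of Theorem 2.1 and of the estimate in Theorem 2.5.*

1\. Define $r_0=\bar\rho$ and

$$r_{k+1}=e^{-2L\Delta t}r_k-\big(C\delta+C\rho_0/Q+\ell\big)\Delta t.$$

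We take $Q_0$ so large that $CT/Q\le1/2$. If

$$T(C\delta+\ell)\le\rho_0/2, \tag{4.5}$$

then $r_k\in[\rho_0,\bar\rho]$ for all $t_k\le T$.

For $y\in E_0$, the Lipschitz bound on $u_0$ and (B1) give

$$u_0(x)\le|x-y|-2\bar\rho\le N(x-y)-\bar\rho-2h\le\psi_{r_0,\Lambda_0}(x-y).$$

By Lemmas 4.3 and 4.2 and induction, $u^k\le\psi_{r_k,\Lambda_k}(\cdot-y)$ for all $y\in E_k$. In view of (B1),

$$u^k(x)\le-\rho_0/2+\Lambda_*|x-y|\qquad\text{for }y\in E_k. \tag{4.6}$$

The same bound holds for the intermediate iterates $\mathcal R^j\mathcal E_{k-1}u^{k-1}$, $0\le j\le m$.

2\. In each case we choose $Q$ and $\rho_*$ so that (4.1), (4.5) and the hypotheses of Lemma 4.2 hold for every $\rho_0\ge\rho_*$ when $h$ is small. Condition (4.5) amounts to $\rho_0^2\ge ChQ^K$ and $\rho_0\ge C\ell$.

In case (i), use $\Phi_1$. Let $Q$ be the smallest power of $2$ that is at least $\max\{Q_0,(2+\mu/h)^{1/(13K)}\}$. Since $\lambda\le1$, we have $2+\mu/h\le h^{-2}$ for small $h$, and so $hQ^{3K}\le\sqrt h$. Also

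$$hQ^K\le C(h+\lambda),\qquad \mu/\log Q\le C\lambda.$$

Hence $\rho_*=C\sqrt{h+\lambda}$ suffices.

In case (ii), use $\Phi_2$. Put $\gamma=1/(36K)$, and let $Q$ be the largest power of $2$ not exceeding $h^{-6\gamma}$. Then $hQ^{3K}\le\sqrt h$ and $\ell\le Ch^{2\gamma}(1+1/\rho_0)$. Hence $\rho_*=Ch^\gamma$ suffices, and $\ell\Delta t\le h$ for small $h$.

With a tolerance, fix a power of two $Q\ge Q_0$ and take $\rho_*=C(\sqrt h+h/\omega)$.

3\. Put $R=4e^{2LT}\rho_*$, and let $x$ be a node with $w(x,t_k)\le-R$. Apply (4.6) with $\rho_0=|w(x,t_k)|/(4e^{2LT})$ and $y=x$. This gives

$$u^k(x)\le\frac{w(x,t_k)}{8e^{2LT}}.$$

The nodes where $w\ge R$ are treated by symmetry. Indeed $\mathcal R(-v)=-\mathcal Rv$, and the assumptions are unchanged when $H(x,t,p)$ and $\mathcal E_kv$ are replaced by $-H(x,t,-p)$ and $-\mathcal E_k(-v)$. ∎

### 4.4 Convergence to the signed distance function

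*Proof of Theorem 2.2 and of the last assertion of Theorem 2.5.* Constants in this proof may depend on anything except the discretization parameters.

1\. Fix a closed ball $\mathcal B=\overline{B_r(y)}\subset D_t^-$. Choose $\sigma,\rho_0>0$ such that $w\le-2\bar\rho$ on $\mathcal B\times[t-\sigma,t]$. For small $h$, (4.6) shows that every iterate $v$ produced during this time interval satisfies

$$v\le-\rho_0/2\ \text{ on }\mathcal B,\qquad v(x)\le\Lambda_*|x-y|\ \text{ everywhere}. \tag{4.7}$$

For small $\kappa>0$ choose a smooth function $f$ on $[0,\infty)$, constant near $0$, such that

- $0\le f'\le\Lambda_*$, and $f'=\Lambda_*$ for large arguments;
- $f'\le1-\kappa$ where $f\le0$;
- $f\ge\kappa$ and $f'\ge1+\kappa$ on $[r,\infty)$.

On any given bounded interval, $f(\xi)$ can be taken arbitrarily close to $\xi-r$ by making $\kappa$ small. Put $\phi(x)=f(|x-y|)$. By (4.7), the first iterate in our time interval is at most $\phi+b_0$, with $b_0\ge0$ independent of $h$.

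2\. Suppose that an iterate satisfies $v\le\phi+b$ with $b\ge0$. A transport step raises $b$ by at most $C\Delta t$, by (E1) and by (E2) with $p=0$.

We claim that a corrector step lowers $b$ to $(b-c\tau)_+$ when $h$ is small. At nodes of $\mathcal B$ where $\phi+b\ge-\rho_0/4$, this follows from (4.7) applied to $\mathcal Rv$. At all other nodes,

$$|\phi+b|\ge\min\{\kappa,\rho_0/4\},\qquad \mathcal N(\phi+b)\le-\kappa/2.$$

Since $\varepsilon\le1$, we have $|\beta(\phi+b)|\ge c$ there, and Lemma 3.1 gives the claim. A tolerance $\omega\le\kappa/4$ only changes $c$.

A full step therefore replaces $b$ by $(b+(C-c\theta)\Delta t)_+$. Because $\theta\to\infty$, we have $u^{\lfloor t/\Delta t\rfloor}\le\phi$ for small $h$.

3\. Since $\Gamma_t=\partial D_t^-$, the function $d(x,t)$ is the infimum of $|x-y|-r$ over all closed balls $\overline{B_r(y)}\subset D_t^-$. On a compact set, finitely many balls approximate this infimum uniformly. Thus $u^{\lfloor t/\Delta t\rfloor}\le d(\cdot,t)+o(1)$ there. The lower bound follows by symmetry from $\Gamma_t=\partial D_t^+$. ∎

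## 5 Trapping of the interface

### 5.1 A stationary barrier

In this subsection the mesh size is $1$, and $c,C$ depend only on $n$. We need a barrier that stays away from zero on the lattice and on which the corrector pushes downward at every node. The push must be inversely proportional to the distance from the zero level, to compensate for the factor $|\beta|$.

**Proposition 5.1.** *There is $c_0=c_0(n)>0$ with the following property. Let $q,l\ge1$ be integers and let $f>0$ satisfy*

$$f\,l^2q^3\log(2q)\le c_0. \tag{5.1}$$

*Then there exists $\Psi:\mathbf Z^n\to\mathbf R$ such that*

*(1) $|D_e\Psi|\le2$, $\Psi(x)\ge clq^3-1-|x|$, and $\Psi(x)<0$ for $|x|\ge Clq^3$;*

*(2) $|\Psi|\ge1/(24q)$ and $\min\{|\Psi|,1\}\,\mathcal N\Psi\le-f/8$ at every node.*

*Proof.* 1\. Let $\mathcal K$ be the set of $\mathbf k\in\mathbf Z^2$ whose entries are coprime and have absolute values in $[q,2q]$. It is invariant under quarter turns. It has between $cq^2$ and $Cq^2$ elements, because it contains $(q,q+1)$ and coprime pairs have positive density.

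The Minkowski sum $Z=\sum_{\mathbf k\in\mathcal K}[0,l\mathbf k]$ is a convex polygon. Its outer normals are exactly the vectors $\mathbf k\in\mathcal K$, and the edge with normal $\mathbf k$ has length $2l|\mathbf k|$. Its support function is

$$\sigma_Z(p)=l\sum_{\mathbf k\in\mathcal K}(p\cdot\mathbf k)_+,$$

which is an integer for $p\in\mathbf Z^2$. Grouping $\mathcal K$ into orbits of the quarter turn shows that $B_{clq^3}\subset Z\subset B_{Clq^3}$. Adjacent normals $\mathbf k,\mathbf k'$ form an angle $\varphi\le\pi/2$ with

$$\sin\varphi\ge\frac1{|\mathbf k||\mathbf k'|}\ge\frac1{8q^2}.$$

For $\mathbf k\in\mathcal K$ let

$$s_{\mathbf k}(x)=\frac{\sigma_Z(\mathbf k)+\frac12-\mathbf k\cdot x}{|\mathbf k|}.$$

On $\mathbf Z^2$ we have $|s_{\mathbf k}|\ge1/(2|\mathbf k|)\ge1/(6q)$. Let $\xi_{\mathbf k}(x)$ be the coordinate along the edge with normal $\mathbf k$, measured from its midpoint.

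2\. We bend each edge by placing a concave kink at each nearby node. Put $Y=20lq$ and

$$\mathcal Z_{\mathbf k}=\{z\in\mathbf Z^2:|s_{\mathbf k}(z)|\le4,\ |\xi_{\mathbf k}(z)|\le Y\},$$

$$B_{\mathbf k}(x)=f\sum_{z\in\mathcal Z_{\mathbf k}}\frac{|\xi_{\mathbf k}(x)-\xi_{\mathbf k}(z)|}{|s_{\mathbf k}(z)|},\qquad F_{\mathbf k}=s_{\mathbf k}-B_{\mathbf k}.$$

On $\mathcal Z_{\mathbf k}$, the function $|s_{\mathbf k}|$ takes the values $(j+\frac12)/|\mathbf k|$ with $0\le j\le4|\mathbf k|$. Each is taken at most $Cl$ times, because consecutive nodes on a level line are $|\mathbf k|$ apart. Hence

$$\kappa:=\max_{\mathbf k}f\sum_{z\in\mathcal Z_{\mathbf k}}\frac1{|s_{\mathbf k}(z)|}\le Cflq\log(2q).$$

Each $B_{\mathbf k}$ is $\kappa$-Lipschitz, and $0\le B_{\mathbf k}\le\kappa(|\xi_{\mathbf k}|+Y)$. By (5.1),

$$\kappa lq^2\le Cc_0,\qquad \kappa^2\le Cc_0f,\qquad f\le Cc_0. \tag{5.2}$$

Let $\zeta$ be the continuous function that equals the identity on $[-2,2]$, has slope $\frac12$ to the left of this interval, and has slope $2$ to its right. Define

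$$F=\min_{\mathbf k\in\mathcal K}F_{\mathbf k},\qquad \Psi(x)=\zeta\Big(\min_{2\le j\le n}F(x_1,x_j)\Big).$$

For small $c_0$ we have $|D_eF_{\mathbf k}|\le2/\sqrt5+\kappa\le1$ and $F(0)\ge clq^3$, and $F$ is $\frac32$-Lipschitz. Also $\zeta(r)\ge\frac23(r-1)$, and $F\le\min_{\mathbf k}s_{\mathbf k}$. These facts give (1).

3\. Suppose that $x\in\mathbf Z^2$, $F(x)=F_{\mathbf k}(x)$ and $|F(x)|<3$. We claim that

$$x\in\mathcal Z_{\mathbf k},\qquad B_{\mathbf k}(x)\le\tfrac12|s_{\mathbf k}(x)|. \tag{5.3}$$

Write $\Xi=|\xi_{\mathbf k}(x)|$, $B=B_{\mathbf k}(x)$ and $\tilde s=s_{\mathbf k}(x)-1/(2|\mathbf k|)$. Then $|\tilde s|\le4+B$. Let $\mathbf k'$ be the adjacent normal on the side of $x$. Elementary geometry gives

$$s_{\mathbf k'}(x)=\frac1{2|\mathbf k'|}+\tilde s\cos\varphi-(\Xi-l|\mathbf k|)\sin\varphi .$$

By minimality, $\tilde s-B\le F_{\mathbf k}(x)\le s_{\mathbf k'}(x)$. Since $1-\cos\varphi\le\sin\varphi$, it follows that

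$$\Xi\le l|\mathbf k|+|\tilde s|+\frac{B+1/(2|\mathbf k'|)}{\sin\varphi}\le9lq+9q^2B\le9lq+\tfrac14(\Xi+Y),$$

where the last inequality uses (5.2). Hence $\Xi\le Y$. Then $B\le2\kappa Y\le1/(12q)$, again by (5.2), and (5.3) follows.

4\. Fix $x\in\mathbf Z^n$, and choose $j$ and $\mathbf k$ that attain the minima defining $\Psi(x)$. Regard $F_{\mathbf k}$ as a function of $(x_1,x_j)$, and put $r=F_{\mathbf k}(x)$. Since $\zeta\circ F_{\mathbf k}$ touches $\Psi$ from above at $x$, we have $D_e\Psi(x)\le D_e(\zeta\circ F_{\mathbf k})(x)$ for all $e$.

Let $\nu=\nabla s_{\mathbf k}$. Its two nonzero components satisfy $\alpha_1,\alpha_j\ge1/\sqrt5$ and $2\alpha_1\alpha_j\ge4/5$.

If $r\ge3$, then $G^-\Psi\ge2(1-\sqrt2\kappa)\ge3/2$. If $r\le-3$, then $G^+\Psi\le\frac12(1+\sqrt2\kappa)\le3/4$. In both cases $|\Psi|\ge2$ and $\mathcal N\Psi\le-1/4$, so (2) holds by (5.2).

Now let $|r|<3$. By (5.3), $|r|\ge\frac12|s_{\mathbf k}(x)|$ and $|s_{\mathbf k}(x)|\le4$. Therefore

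$$\min\{|\Psi(x)|,1\}\ge\tfrac14|s_{\mathbf k}(x)|\ge\frac1{24q}. \tag{5.4}$$

Put $e_i'=-\operatorname{sign}(r)\,e_i^\nu$ and $\delta_i=-D_{e_i'}B_{\mathbf k}(x)$, so that $|\delta_i|\le\kappa$. We have $\zeta'\ge1$ on $(-2,\infty)$ and $\zeta'\le1$ on $(-\infty,2)$. Hence Lemma 3.2 applies with $a=1$ and $\bar\delta=\kappa$, and gives

$$\mathcal N\Psi(x)\le\sum_i\alpha_i\delta_i+2n\kappa^2.$$

The vector $\sum\alpha_ie_i'=\pm\nu$ is orthogonal to $\nabla\xi_{\mathbf k}$. By convexity of the absolute value, every term of $B_{\mathbf k}$ makes a nonpositive contribution to $\sum\alpha_i\delta_i$. The term $z=x$ is present by (5.3), and it contributes exactly $-2\alpha_1\alpha_jf/|s_{\mathbf k}(x)|$. Using (5.2), we find

$$\mathcal N\Psi(x)\le-\frac{4f}{5|s_{\mathbf k}(x)|}+2n\kappa^2\le-\frac f{2|s_{\mathbf k}(x)|}.$$

Together with (5.4), this proves (2). ∎

### 5.2 Proof of trapping and of the threshold

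*Proof of Theorem 2.3.* Set

$$f=\frac{96nLh}\mu,\qquad l=\Big\lceil\frac{C_1r}{hq^3}\Big\rceil,$$

with $C_1=C_1(n)$ large. If $c_*$ is small, (2.5) implies (5.1). Let $\psi(x)=h\Psi(x/h)$. By Proposition 5.1 (1) and $r\ge hq^3$, we have $u_0\le r-|x|\le\psi$, and $\psi<0$ for $|x|\ge C_*r$. It therefore suffices to prove that $u^k\le\psi$ implies $u^{k+1}\le\psi$.

By (E1) and by (E2) with $p=0$,

$$\mathcal E_ku^k\le\psi+b_0,\qquad b_0=4nL\Delta t\le\frac h{48q},$$

where the last inequality follows from (2.5).

Let $0\le b\le b_0$. By Proposition 5.1 (2), $\psi+b$ has the same sign as $\psi$ at every node, and $|\psi+b|\ge|\psi|/2$. Since $\varepsilon\ge h$,

$$|\beta(\psi+b)|\ge\frac h{3\varepsilon}\min\{|\Psi|,1\}.$$

Consequently

$$\mathcal R(\psi+b)\le\psi+b-\frac{\tau hf}{24\varepsilon}=\psi+b-\frac{b_0}m .$$

Applying Lemma 3.1 $m$ times gives $u^{k+1}\le\psi$. ∎

*Proof of Theorem 2.4.* 1\. We have $\lambda\le2\mu/|\log h|$ when $\mu\ge\sqrt h$, and $\lambda\le2\sqrt h$ otherwise. Theorem 2.1 (i) thus gives sufficiency in (1) and the upper bound in (2).

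2\. We may assume $C_*\ge1$. For small $r\ge2\sqrt n\,h$, put $L'=4C_*r/T\le\min\{L,1\}$ and

$$H=-L'p_1,\qquad u_0=r-|x|.$$

Let $\mathcal E_k$ be the upwind scheme. These data satisfy our assumptions with $L'$ in place of $L$, and the exact solution is $w=r-|x-L'te_1|$.

Take $t_k\in[T/2,T]$, and a node $x$ within distance $\sqrt n\,h$ of $L't_ke_1$. Then $w(x,t_k)\ge r/2$ and $|x|\ge C_*r$. If (2.5) holds with $L'$ in place of $L$, Theorem 2.3 gives $u^k(x)<0$, so the error is at least $r/2$.

3\. Suppose $\Delta t\le h^{4/3}$, and choose $q=\lfloor(r/h)^{1/3}\rfloor$. Then $r/8\le hq^3\le r$, $q\Delta t\le r^{1/3}h$ and $\log(2q)\le|\log h|$. Hence (2.5) holds whenever

$$2\sqrt n\,h\le r\le c\min\Big\{1,\sqrt{\mu/|\log h|}\Big\}.$$

This proves the lower bound in (2).

If $\mu/|\log h|$ stays bounded away from zero along a subsequence, we may keep $r$ fixed, and the algorithm does not converge. Along such a subsequence the alternative hypothesis $m\le h^{-2/3}$ also implies $\Delta t\le h^{4/3}$, because eventually $1\le\mu\le mh^2/\Delta t$. This proves necessity in (1).

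4\. For an arbitrary time step choose $q=1$. Then (2.5) holds whenever

$$2\sqrt n\,h\le r\le c\min\{1,(\mu h)^{1/3}\}.$$

If $\mu h$ does not tend to zero, a fixed $r$ satisfies this along a subsequence. This proves (3). ∎

## References

1. M. Bardi and I. Capuzzo-Dolcetta. *Optimal control and viscosity solutions of Hamilton–Jacobi–Bellman equations.* Birkhäuser, Boston, 1997.
2. D. Bothe, M. Fricke and K. Soga. Mathematical analysis of modified level-set equations. arXiv:2310.05111.
3. D. Bothe, T. Marić and K. Soga. Gradient-stabilized velocity extension level set method. arXiv:2612.50331.
4. M. Carioni. Long time behaviour for the reinitialization of the distance function. arXiv:1711.01956.
5. A. Chambolle, D. De Gennaro and M. Morini. Elementary discrete diffusion/redistancing schemes for the mean curvature flow. arXiv:2506.05946.
6. M. G. Crandall and P.-L. Lions. Two approximations of solutions of Hamilton–Jacobi equations. *Math. Comp.*, 43:1–19, 1984.
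7. D. Eppstein, S. Har-Peled and G. Nivasch. Grid peeling and the affine curve-shortening flow. arXiv:1710.03960.
8. L. C. Evans. The perturbed test function method for viscosity solutions of nonlinear PDE. *Proc. Roy. Soc. Edinburgh Sect. A*, 111:359–375, 1989.
9. N. Hamamuki. An improvement of level set equations via approximation of a distance function. *Appl. Anal.*, 98, 2019.
10. N. Hamamuki and E. Ntovoris. A rigorous setting for the reinitialization of first order level set equations. *Interfaces Free Bound.*, 18:579–621, 2016. arXiv:1507.00217.
11. V. Jarník. Über die Gitterpunkte auf konvexen Kurven. *Math. Z.*, 24:500–518, 1926.
12. J. H. B. Kemperman. The oscillating random walk. *Stochastic Process. Appl.*, 2:1–29, 1974.
13. O. Misiats and N. K. Yip. Convergence of space-time discrete threshold dynamics to anisotropic motion by mean curvature. *Discrete Contin. Dyn. Syst.*, 36:6379–6411, 2016.
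14. P. S. Morfe. Homogenization of the Allen–Cahn equation with periodic mobility. arXiv:2011.15012.
15. A. Reusken. A finite element level set redistancing method based on gradient recovery. *SIAM J. Numer. Anal.*, 51:2723–2745, 2013.
16. E. Rouy and A. Tourin. A viscosity solutions approach to shape-from-shading. *SIAM J. Numer. Anal.*, 29:867–884, 1992.
17. G. Russo and P. Smereka. A remark on computing distance functions. *J. Comput. Phys.*, 163:51–67, 2000.
18. M. Sussman and E. Fatemi. An efficient, interface-preserving level set redistancing algorithm and its application to interfacial incompressible fluid flow. *SIAM J. Sci. Comput.*, 20:1165–1191, 1999.
19. M. Sussman, P. Smereka and S. Osher. A level set approach for computing solutions to incompressible two-phase flow. *J. Comput. Phys.*, 114:146–159, 1994.
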